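# Conductance Statistics at All Lengths in One-Dimensional Disordered Systems with Finite-Size Scatterers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a chain of $n$ weak barriers and wells of common width $l_c$ and independent heights, as a function of the phase parameter $\delta=kl_c$. Its average resistance is known exactly, but its conductance has been described only by uncontrolled approximations. We obtain the distribution and all the moments of the transmission coefficient $T$, with error bounds valid for every $n$. Let $\sigma$ be the rms phase shift of one scatterer. We prove that: i) Melnikov's equation holds outside windows of width $\sigma^2$ around the multiples of $\pi/2$, with an explicit mean free path whose maximum, of order $\sigma^{-4}$, is fixed by the skewness and kurtosis of the disorder; ii) outside the windows, the average resistance determines $\ln\langle T\rangle$ with a small relative error, uniformly in $n$; iii) inside the windows Melnikov's equation fails, and $\langle T\rangle$ is obtained from a continued fraction. At the center of the gap near $\delta=\pi$, the decay rate of $\langle T\rangle$ is given by a Mathieu eigenvalue.

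## I. Introduction

A succession of barriers and wells of equal width and random height is among the simplest random potentials with a finite correlation length. Díaz, Mello, Yépez and Tomsovic [1] expressed its average Landauer resistance exactly through a $3\times3$ matrix $\Omega$. They distinguished a regime I, with $\delta$ far from $\pi$, from a nearly transparent regime II around $\pi$, in the middle of which a gap forms. For the conductance they postulated Melnikov's equation in regime I. In regime II they used $\langle T\rangle\approx1-\langle R/T\rangle$, which requires a small resistance.

Herrera-González, Izrailev and Makarov [2] derived the localization length of the same model at weak disorder, both away from the resonances and close to them. They argued that finite samples are described by the standard formulas for continuous random potentials, in spite of the resonances.

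Controlled results on weakly disordered chains are mainly of two kinds. Melnikov's equation [3] and related diffusions have been derived as limits in which the ratio of the length to the mean free path is fixed [4,5]. For infinite chains at a fixed nonresonant energy, the Lyapunov exponent, its variance and the growth rate of the resistance have been expanded rigorously [6]. Neither kind controls $\langle T\rangle$ at all lengths as a resonance is approached. It is also known that resonances can spoil one-parameter scaling [7,8], and growth rates have been computed for many continuum limits [9].

Here we carry out the following program.

i) We give one formula for the mean free path in regimes I and II, for a general height distribution, with a uniform *relative* error.

ii) We prove Melnikov's equation with a multiplicative error bound valid for *every length*, and we determine exactly where it applies. Its domain includes most of regime II and excludes $\delta=\pi/2$, which belongs to regime I.

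iii) We replace the two approximations of Ref. [1] for $\langle T\rangle$ by a single proved formula.

iv) We solve the problem in the remaining windows, again with a bound for every length. There the standard formulas fail already at leading order.

The proofs use Lindeberg's replacement method and a perturbed test function [10], which are standard. Two further steps make them uniform: a change of basis built from the leading eigenvector of $\Omega$, and a derivative estimate that does not deteriorate with the length.

Section II defines the model. Section III treats the resistance and the mean free path, and Sec. IV the transmission coefficient. Section V interprets the resonances, and Sec. VI contains our conclusions. The proofs are given in the appendices.

## II. The theoretical model

The wave obeys $-\psi''+U\psi=k^2\psi$, with $U=U_r$ on the $r$-th step and $U=0$ outside the chain. We write

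$$y_r=U_rl_c^2=2\delta\sigma x_r. \tag{2.1}$$

The $x_r$ are independent copies of a bounded variable $x$ with $\langle x\rangle=0$ and $\langle x^2\rangle=1$. We assume that $x$ takes at least three values, so that

$$\Pi=\langle x^4\rangle-\langle x^3\rangle^2-1=\big\langle(x^2-\langle x^3\rangle x-1)^2\big\rangle>0. \tag{2.2}$$

For $y_r$ uniform in $(-y_0,y_0)$, as in Ref. [1], we have $\sigma=y_0/(2\sqrt3\,\delta)$ and $\Pi=4/5$. The parameter $\delta$ ranges over a fixed compact interval $I\subset(0,\infty)$.

We abbreviate $[\alpha,\beta]=\begin{pmatrix}\alpha&\beta\\ \beta^*&\alpha^*\end{pmatrix}$. We refer the plane waves to the edges of each step and choose their constant phases so that $\beta$ is real. The transfer matrix of a step is then

$$M=[\alpha,\beta],\qquad \alpha=\cos q+i\cosh u\sin q,\qquad \beta=\sinh u\sin q, \tag{2.3}$$

where $q=\sqrt{\delta^2-y}$ and $u=\ln(q/\delta)$.

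For the chain, put $M^{(n)}=M_n\cdots M_1$ and $M^{(n)}M^{(n)\dagger}=[A,B]$. The resistance $\lambda=R/T$ and the transmission coefficient are given by

$$A=1+2\lambda,\qquad T=\frac{2}{1+A}.$$

The point $z=(A,B)$ lies on the hyperbolic plane $A^2-|B|^2=1$ and starts at $o=(1,0)$. A further factor $g=[\alpha,\beta]$ moves it to $gz=(A',B')$, where

$$A'=(1+2|\beta|^2)A+2\,\mathrm{Re}(\alpha\beta^*B),\qquad B'=\alpha^2B+\beta^2B^*+2\alpha\beta A. \tag{2.4}$$

The generators $\hat J=\frac12[i,0]$, $\hat X=\frac12[0,1]$ and $\hat Y=\frac12[0,i]$ induce vector fields $J,X,Y$:

$$JA=0,\quad JB=iB;\qquad XA=\mathrm{Re}\,B,\quad XB=A;\qquad YA=\mathrm{Im}\,B,\quad YB=iA. \tag{2.5}$$

The Laplacian $\Delta=X^2+Y^2-J^2$ commutes with all the maps (2.4). On functions of $A$ it reduces to

$$\Delta=(A^2-1)\partial_A^2+2A\partial_A=\partial_\lambda\,\lambda(1+\lambda)\,\partial_\lambda. \tag{2.6}$$

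We call a smooth positive function $f(A)$ *admissible* if

$$|A^mf^{(m)}(A)|\le C_mf(A)\qquad(A\ge1,\ m=1,2,\dots). \tag{2.7}$$

Every real power of $T$ is admissible. So are the functions $2+\cos(t\ln A+\vartheta)$, whose averages determine the distribution of $T$. We write $\langle f\rangle_n$ for the average over chains of $n$ steps.

Constants, $O(\cdot)$ symbols and smallness thresholds may depend on $I$, on the law of $x$ and on the constants in (2.7). *They never depend on $n$, $\sigma$ or $\delta$.*

## III. Average Landauer resistance and mean free path

The average of the linear map (2.4) is, up to a change of basis, the matrix $\Omega$ of Ref. [1]. Its powers give $A(n)=\langle A\rangle_n$ exactly. Let $\mu_1$ be its spectral radius. We define the mean free path $\ell$ and the scaled length $s$ by

$$\frac{l_c}{\ell}=\frac12\ln\mu_1,\qquad s=\frac{nl_c}{\ell}. \tag{3.1}$$

**Result 1** (App. A). *If $\sigma$ and $\chi=\sigma^2/|\sin\delta|$ are small, then*

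$$\frac{l_c}{\ell}=\frac{\sigma^2}{\delta^2}\left[\left(\sin\delta-\langle x^3\rangle\sigma\cos\delta-\frac{\sigma^2\cos^2\delta}{\sin\delta}\right)^2+\Pi\,\sigma^2\cos^2\delta\right]\big[1+O(\sigma+\chi)\big]. \tag{3.2}$$

For $|\sin\delta|\gg\sigma$ this reduces to the regime-I expression $\sigma^2\sin^2\delta/\delta^2$ of Ref. [1]. For $\sigma^2\ll|\sin\delta|\ll\sigma$ it describes the flanks of the resonance analyzed in Ref. [2].

Between these two ranges, the square in (3.2) vanishes once on each side of $\pi$. To leading order, $\ell$ therefore has two maxima of equal height:

$$\delta-\pi=\frac\sigma2\Big(\langle x^3\rangle\pm\sqrt{\langle x^3\rangle^2+4}\Big),\qquad \frac{\ell_{\max}}{l_c}=\frac{\pi^2}{\Pi\sigma^4}. \tag{3.3}$$

For the uniform distribution, $\ell_{\max}=180\pi^6l_c/y_0^4$. A two-valued distribution would have $\Pi=0$, which is consistent with the critical energies known in that case [11].

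## IV. Statistics of the transmission coefficient

### A. Outside the resonant windows

Melnikov's equation for the probability density of $\lambda$ is $\partial_sw_s=\Delta w_s$, with $w_0$ concentrated at $\lambda=0$. We denote its averages by $\langle f\rangle_s^{\rm Mel}=(e^{s\Delta}f)(o)$. The relevant small parameter is

$$\eta=\sigma+\frac{\sigma^2}{|\sin2\delta|}. \tag{4.1}$$

**Result 2** (Apps. A–C). *If $f$ is admissible and $\eta$ is small, then for every $n$*

$$\left|\ln\frac{\langle f\rangle_n}{\langle f\rangle^{\rm Mel}_s}\right|\le C\eta\,(1+s). \tag{4.2}$$

The error accumulates per mean free path, even where $\ell/l_c$ is of order $\sigma^{-4}$. The ratio of the two averages is close to one for $s\ll1/\eta$, which extends far into the localized regime. For longer chains, (4.2) controls the exponential rate.

### B. The average transmission coefficient in regimes I and II

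We use the Mehler–Fock formula [12]

$$T=2\pi\int_0^\infty\frac{t\tanh\pi t}{\cosh\pi t}\,P_{-1/2+it}(A)\,dt, \tag{4.3}$$

where $P_\nu$ is the Legendre function and $|P_{-1/2+it}|\le1$. Since $\Delta P_\nu=\nu(\nu+1)P_\nu$, it gives the known expression

$$\mathcal T(s)\equiv\langle T\rangle_s^{\rm Mel}=2\pi e^{-s/4}\int_0^\infty\frac{t\tanh\pi t}{\cosh\pi t}\,e^{-st^2}dt. \tag{4.4}$$

For a nearly transparent chain, the error in (4.2) may exceed $1-\langle T\rangle_n$. This is remedied by measuring the length through the exact average resistance.

**Result 3** (App. D). *If $\eta$ is small, then for every $n\ge1$*

$$\ln\langle T\rangle_n=\big[1+O(\eta^{1/3})\big]\,\ln\mathcal T\!\left(\tfrac12\ln A(n)\right). \tag{4.5}$$

For small resistance, (4.5) becomes $1-\langle T\rangle\simeq\langle\lambda\rangle$, including the interference fringes. In regime I it reduces to Melnikov's formula. It also covers long chains in regime II, where neither approximation of Ref. [1] applies.

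### C. Inside the resonant windows

Near $\delta_j=j\pi/2$, $j=1,2,\dots$, we put

$$\kappa=\frac1{\delta_j},\qquad a=\frac{\delta-\delta_j}{\sigma^2}-\frac\kappa2,\qquad\tau=2n\sigma^2,$$

and define

$$\mathcal L=\begin{cases}J^2+aJ+\kappa X,& j\text{ even},\\[2pt] J^2+aJ+\kappa^2X^2,& j\text{ odd}.\end{cases} \tag{4.6}$$

**Result 4** (Apps. B and C). *Fix $\bar a$. If $f$ is admissible, $|a|\le\bar a$ and $\sigma$ is small, then for every $n$*

$$\left|\ln\frac{\langle f\rangle_n}{(e^{\tau\mathcal L}f)(o)}\right|\le C\sigma\,(1+\tau). \tag{4.7}$$

Inside the windows, constants and thresholds may also depend on $\bar a$. Outside them, $\eta\le\sigma+C/\bar a$ with $C$ independent of $\bar a$. Taking first $\bar a$ large and then $\sigma$ small, Results 2 and 4 thus cover the whole interval $I$.

The evolution generated by (4.6) can be solved. As in Ref. [13], we continue the moments of the resistance to complex order, and set $\Phi_\nu(\tau)=(e^{\tau\mathcal L}P_\nu)(o)$. Equations (4.3) and (4.7) give

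$$\langle T\rangle_n=e^{O(\sigma(1+\tau))}\;2\pi\int_0^\infty\frac{t\tanh\pi t}{\cosh\pi t}\,\Phi_{-1/2+it}(\tau)\,dt. \tag{4.8}$$

Appendix E shows that, for large $\mathrm{Re}\,p$,

$$\int_0^\infty e^{-p\tau}\Phi_\nu\,d\tau=\frac1{p-d_0-\Sigma(a)-\Sigma(-a)},\qquad
\Sigma(a)=\cfrac{b_1}{p-d_1-\cfrac{b_2}{p-d_2-\cdots}}. \tag{4.9}$$

With $c_m=\frac{\kappa^2}4[\nu(\nu+1)-m(m-1)]$, the coefficients are

$$\begin{aligned}
j\text{ even}:&\quad d_m=-m^2+iam,&&b_m=c_m;\\
j\text{ odd}:&\quad d_m=-4m^2+2iam+c_{2m}+c_{2m+1},&&b_m=c_{2m-1}c_{2m}.
\end{aligned} \tag{4.10}$$

The fraction terminates for integer $\nu$. For $\nu=1$ and even $j$, it reproduces the weak-disorder form of $\Omega$ found in Ref. [1].

### D. Long chains

Define

$$\Gamma(\nu)=\lim_{n\to\infty}\frac1n\ln\langle T^{-\nu}\rangle_n,\qquad \gamma=-\lim_{n\to\infty}\frac1n\langle\ln T\rangle_n.$$

Both limits are taken at fixed disorder. They exist because $\|M^{(n)}\|^2$ is submultiplicative and lies between $1/T$ and $4/T$.

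Let $\mathcal L_\nu$ be the operator on the circle obtained from (4.6) by the substitution

$$J\to\partial_\phi,\qquad X\to\nu\cos\phi-\sin\phi\,\partial_\phi. \tag{4.11}$$

For real $\nu$, let $\Lambda(\nu)$ be its principal eigenvalue, and put $\bar\nu=\max(\nu,-\frac12)$. Because Results 2 and 4 hold for all $n$, they determine these limits (App. E). Outside the windows,

$$\Gamma(\nu)=\frac{l_c}{\ell}\big[\bar\nu(\bar\nu+1)+O(\eta)\big],\qquad \gamma=\frac{l_c}\ell\big[1+O(\eta^{1/2})\big]. \tag{4.12}$$

Inside the windows,

$$\Gamma(\nu)=2\sigma^2\big[\Lambda(\bar\nu)+O(\sigma)\big],\qquad \gamma=2\sigma^2\big[\Lambda'(0)+O(\sigma^{1/2})\big]. \tag{4.13}$$

## V. Discussion of the resonances

### A. The gap at $\delta\approx\pi$

For even $j$, $\mathcal L$ generates the motion $z\mapsto W_\tau z$, with

$$W_\tau=e^{\Theta\hat J}\,\mathcal U,\qquad \frac{d\,\mathcal U}{d\tau}=\frac\kappa2\begin{pmatrix}0&e^{-i\Theta}\\ e^{i\Theta}&0\end{pmatrix}\mathcal U,\qquad \Theta=a\tau+\sqrt2\,w(\tau). \tag{5.1}$$

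Here $w$ is a standard Brownian motion and $\mathcal U(0)=1$. These are the coupled-mode equations of a *Bragg grating of constant strength and diffusing phase*. The same process is known in the theory of Peierls chains [14] and, for $a=0$, as kinetic Brownian motion [15].

The grating arises as follows. At resonance, the reflection amplitude of a step is the product of an impedance mismatch and a phase error, each proportional to $x$. Barriers and wells therefore reflect with the same sign. Reflection and dephasing both occur at a rate of order $\sigma^2$, and their ratio $\kappa$ is independent of the disorder.

Equation (5.1) gives $\langle\lambda\rangle=\kappa^2\tau^2/4+O(\tau^3)$. It also gives $\|\mathcal U\|\le e^{\kappa\tau/2}$, so that the limiting distribution satisfies

$$T\ge\cosh^{-2}(\kappa\tau/2). \tag{5.2}$$

The right-hand side is the midgap transmission of a perfect grating. Melnikov's distribution extends to $T=0$ for every $s>0$, so no choice of $\ell$ can reproduce (5.2).

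The rates can be evaluated at the center of the gap, $a=0$. Conjugation with $e^{(\kappa/2)\cos\phi}$ turns $\mathcal L_\nu$ into

$$\partial_\phi^2-\frac{\kappa^2}4\sin^2\phi+\kappa\left(\nu+\tfrac12\right)\cos\phi.$$

For $\nu=-\frac12$ this is Mathieu's operator. Let $\mathsf a_0(\mathsf q)=-\mathsf q^2/2+O(\mathsf q^4)$ be the lowest Mathieu characteristic value. Equation (4.13) gives

$$-\lim_{n\to\infty}\frac1n\ln\langle T\rangle_n=2\sigma^2\left[\frac{\kappa^2}8+\mathsf a_0\!\left(\frac{\kappa^2}{16}\right)\right]+O(\sigma^3). \tag{5.3}$$

First-order perturbation theory at $\nu=0$, and Eq. (4.9) at $\nu=1$, give

$$\Lambda'(0)=\kappa\frac{I_1(\kappa)}{I_0(\kappa)},\qquad\Lambda(1)=\frac{\sqrt{1+4\kappa^2}-1}2, \tag{5.4}$$

where $I_0,I_1$ are modified Bessel functions. The first quantity fixes the resonant localization length studied in Ref. [2].

For $\kappa=1/\pi$, the rates of the average conductance, the typical conductance and the average resistance are in the ratios $0.253:1:1.853$. Melnikov's equation requires $0.25:1:2$. One-parameter scaling is thus a fair approximation for these quantities, but its error does not vanish with the disorder.

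Reference [1] conjectured that the poles of the $S$ matrix behave collectively near the gap, as they do for a periodic chain. Appendix F proves one precise version of this. As $\sigma\to0$ at fixed $\tau$, the poles in the complex $a$ plane converge locally, in distribution, to those of the grating (5.1).

### B. The anomaly at $\delta\approx\pi/2$

For odd $j$, Eq. (4.9) gives $\Phi_1=e^{\kappa^2\tau}$. This is Melnikov's result with $s=\kappa^2\tau/2$, so the average resistance shows no anomaly.

Melnikov's equation would then require $\Phi_2=e^{3\kappa^2\tau}$. However, the poles of (4.9) for $\nu=2$ solve

$$p-3\kappa^2=\frac{3\kappa^4(p+4-\kappa^2)}{(p+4-\kappa^2)^2+4a^2}. \tag{5.5}$$

The right-hand side is positive at $p=3\kappa^2$ and vanishes at infinity. Hence there is a root $p>3\kappa^2$ for every $a$. This is an anomaly of the Kappus–Wegner type [7].

Melnikov's equation therefore fails at every finite $a$ in both kinds of window. Together with Result 2, this shows that *it describes the limit $\sigma\to0$ if and only if $|\sin2\delta|/\sigma^2\to\infty$.*

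## VI. Conclusions

We have determined the conductance statistics of a chain of weak finite-size scatterers in regime I, in regime II and in the gap, with bounds that hold for every length. Outside windows of width $\sigma^2$, the statistics follow Melnikov's equation with the mean free path (3.2), and the average conductance is given by (4.5). Inside the windows they follow the diffusions (4.6), which are solved by (4.9).

The results require weak, bounded disorder, and the constants have not been optimized. For $s\gtrsim1/\eta$, or $\tau\gtrsim1/\sigma$, our bounds fix the exponential rates but not the prefactors.

Equation (3.3) suggests an experimental test with layered microwave or elastic samples. Two sets of layers with equal variance and different kurtosis should have the same localization length in regime I, but different maximal localization lengths.

## Appendix A: Change of basis and the mean free path

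Put $v=|\sin\delta|+\sigma$, and note that $\chi v=\sigma^2+\chi\sigma$. We have

$$q=\delta-\sigma x-\frac{\sigma^2x^2}{2\delta}+O(\sigma^3),\qquad u=-\frac{\sigma x}\delta+O(\sigma^2). \tag{A1}$$

Hence $\alpha=e^{i\delta}+O(\sigma)$ and $\langle\alpha^m\rangle=e^{im\delta}+O(\sigma^2)$ for fixed $m$. Also,

$$\beta=-\frac{\sigma x}{\delta}(\sin\delta-\sigma x\cos\delta)+O(\sigma^2v),\qquad
\langle\alpha^*\beta\rangle=e^{-i\delta}\frac{\sigma^2\cos\delta}\delta+O(\sigma^2v). \tag{A2}$$

The adjoint of $\Omega$ is the map $Q\mapsto\langle M^\dagger QM\rangle$. We look for an eigenvector $Q=[1,\zeta]$. Applying (2.4) to $M^\dagger=[\alpha^*,\beta]$ gives the equations

$$\mu=1+2\langle\beta^2\rangle+2\,\mathrm{Re}(\langle\alpha^*\beta\rangle\zeta),\qquad
\mu\zeta=\langle\alpha^{*2}\rangle\zeta+\langle\beta^2\rangle\zeta^*+2\langle\alpha^*\beta\rangle.$$

Eliminating $\mu$, we find

$$\zeta=\frac{2\langle\alpha^*\beta\rangle+E(\zeta)}{1-e^{-2i\delta}},$$

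where $E$ is continuous and $|E(\zeta)|\le C\sigma^2|\zeta|$ on the closed unit disk. The right-hand side maps that disk into a disk of radius $C\chi$. Brouwer's theorem provides a solution, and (A2) gives

$$|\zeta|\le C\chi,\qquad i\zeta=\frac{\sigma^2}\delta\cot\delta+O\big((\sigma+\chi)^2\big). \tag{A3}$$

The adjoint map preserves the order of Hermitian matrices, and $Q$ is positive definite. Therefore $\mu$ is the spectral radius $\mu_1$.

Let $h=[h_1,h_2]$ be the positive matrix of unit determinant with $h^2\propto Q$. Then $h_1=1+O(\chi^2)$ and $h_2=\zeta/2+O(\chi^3)$. The matrix $g=hMh^{-1}=[\tilde\alpha,\tilde\beta]$ satisfies $\langle g^\dagger g\rangle=\mu_1\mathbb 1$. That is, *exactly*,

$$\langle\tilde\alpha\tilde\beta^*\rangle=0,\qquad \mu_1=1+2\langle|\tilde\beta|^2\rangle. \tag{A4}$$

Its entries are

$$\tilde\alpha=\alpha+|h_2|^2(\alpha-\alpha^*)+h_1\beta(h_2-h_2^*),\qquad
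\tilde\beta=(h_1^2-h_2^2)\beta-h_1h_2(\alpha-\alpha^*). \tag{A5}$$

The quantity $\alpha-\alpha^*=2i\cosh u\sin q$ is $O(v)$, and its mean is $O(|\sin\delta|+\sigma^2)$. Since $\langle\beta\rangle=O(\sigma^2)$, it follows that, with $\omega=C\sigma$,

$$|\tilde\alpha-e^{i\delta}|+|\tilde\beta|\le\omega,\qquad|\langle\tilde\alpha\rangle-e^{i\delta}|\le\omega^2. \tag{A6}$$

Let $\tilde A,\tilde B,\tilde\lambda$ refer to the product $g_n\cdots g_1=hM^{(n)}h^{-1}$. Since $h=1+O(\chi)$, every realization satisfies

$$A=\tilde A\,[1+O(\chi)],\qquad \lambda\le C(\tilde\lambda+\chi^2). \tag{A7}$$

We now prove Result 1. Substituting (A1) and (A3) in (A5), we find, up to a remainder $O(v(\sigma+\chi)^2)$,

$$\begin{aligned}\tilde\beta&\simeq-\frac\sigma\delta(\sin\delta-\sigma x\cos\delta)(x+\sigma\cot\delta)\\
&=-\frac\sigma\delta\Big[Dx-\sigma\cos\delta\,\big(x^2-\langle x^3\rangle x-1\big)\Big],\end{aligned} \tag{A8}$$

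where $D$ is the quantity that is squared in (3.2). The two terms in the bracket are orthogonal. Its mean square is therefore $N^2=D^2+\Pi\sigma^2\cos^2\delta$.

It remains to compare the remainder with $\sigma N$. Because $\Pi>0$, we have $\sigma|\cos\delta|\le CN$. The numbers $|\sin\delta|$ and $\chi\cos^2\delta$ thus have a product at most $CN^2$ and differ by at most $CN$. Both are consequently $O(N)$. So are $\chi=\chi\cos^2\delta+\sigma^2|\sin\delta|$ and $\sigma=(\chi|\sin\delta|)^{1/2}$. Hence

$$v(\sigma+\chi)=\sigma(|\sin\delta|+2\sigma+\chi)\le C\sigma N.$$

The remainder is thus $O(\sigma N(\sigma+\chi))$, and (A4) gives (3.2). Since $x$ is bounded, we also obtain

$$|\tilde\beta|^2\le C\,l_c/\ell. \tag{A9}$$

## Appendix B: A derivative estimate uniform in the length

Let $\mathcal L$ be one of the operators (4.6), or $\mathcal L=J^2+X^2+Y^2$. The last choice commutes with $J$ and equals $\Delta$ on functions of $A$, so it generates Melnikov's evolution.

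**Lemma.** *Let $f$ be admissible and $F_\tau=e^{\tau\mathcal L}f$. For any $Z_1,\dots,Z_m\in\{J,X,Y\}$,*

$$|Z_1\cdots Z_mF_\tau|\le C_mF_\tau\qquad\text{for all }z\text{ and all }\tau\ge0. \tag{B1}$$

*Proof.* For $\tau=0$, the bound follows from (2.5), (2.7) and $|B|\le A$.

In general, $F_\tau(z)=\langle f(W_\tau z)\rangle$, where $W_\tau$ solves a linear stochastic differential equation with constant coefficients. All its moments are finite. Thus $F_\tau$ is smooth, and the semigroup preserves positivity and commutes with $\mathcal L$ and $\Delta$. For $\mathcal E=\mathcal L+\frac12\Delta$, we deduce

$$|\mathcal E^mF_\tau|=|e^{\tau\mathcal L}\mathcal E^mf|\le C_m\,e^{\tau\mathcal L}f=C_mF_\tau. \tag{B2}$$

Fix $z$ and $\tau$, and consider $G(g)=F_\tau(gz)$ on the three-dimensional group of transfer matrices. There $J,X,Y$ lift to a frame of vector fields. The second-order part of $\mathcal E$ is $\frac12(J^2+X^2+Y^2)$ plus a sum of squares. Hence $\mathcal E$ is uniformly elliptic in a fixed neighborhood of the identity, and its coefficients do not depend on $z$ or $\tau$.

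By (B2), $G$ is a positive solution of $\mathcal EG=VG$ with $|V|\le C_1$. Harnack's inequality [16, Thm. 8.20] bounds the ratio of the supremum to the infimum of such a solution on a smaller ball, in terms of the ellipticity and coefficient bounds alone. Thus $G\le CG(1)$ on that ball, and (B2) gives $|\mathcal E^mG|\le C_m'G(1)$ there.

Now apply the interior estimate $\|G\|_{H^{m+2}}\le C(\|\mathcal EG\|_{H^m}+\|G\|_{L^2})$ [16, Sec. 8.3] repeatedly on nested balls. It bounds every local Sobolev norm of $G$ by a constant times $G(1)$. Sobolev embedding gives (B1). ∎

We shall use two consequences.

i) We have $|\partial_\tau^mF_\tau|\le C_mF_\tau$. Moreover, $F_\tau$ changes by a bounded factor under a bounded change of $\tau$ or under a bounded group element. All Taylor remainders can therefore be bounded in terms of $F_\tau(z)$.

ii) In Melnikov's case, $F_\tau$ is admissible uniformly in $\tau$. Indeed, on the line $z=(\cosh\rho,\sinh\rho)$ we have $X=\partial_\rho$ and $\partial_A=(\sinh\rho)^{-1}\partial_\rho$, so (B1) gives (2.7) for $\rho\ge1$. Near $\rho=0$, one applies repeatedly the identity $F'(\rho)/\rho=\int_0^1F''(t\rho)\,dt$, valid for even functions.

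## Appendix C: Comparison of the chain with the diffusions

### 1. Outside the windows

The argument applies to any independent, identically distributed matrices satisfying (A4) and (A6). Write $\mathcal KG(z)=\langle G(gz)\rangle$ and $F=F_s=e^{s\Delta}f$. Put

$$\varepsilon=l_c/\ell=\langle|\tilde\beta|^2\rangle\,[1+O(\omega^2)].$$

By (2.4), $|A'-A|\le C|\tilde\beta|A$. We expand $F(A')$ to second order. The term linear in $\tilde\beta$ averages to zero by (A4), and $\langle|\tilde\beta|^3\rangle\le C\omega\varepsilon$. Hence

$$\mathcal KF=F+\varepsilon\Delta F+\mathrm{Re}(\xi G_s)+O(\omega\varepsilon F), \tag{C1}$$

where

$$G_s=F_s''(A)B^2=O(F),\qquad \xi=\langle(\tilde\alpha\tilde\beta^*)^2\rangle=O(\varepsilon).$$

Next we expand $G_s(A',B')$ about $(A,\tilde\alpha^2B)$:

$$G_s(gz)=\tilde\alpha^4G_s+2\tilde\alpha^4F'''B^2\,\mathrm{Re}(\tilde\alpha\tilde\beta^*B)+4\tilde\alpha^3\tilde\beta F''AB+O(\omega^2F).$$

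Equations (A4) and (A6) imply $\langle\tilde\beta\rangle=O(\omega^2)$ and $\langle\tilde\alpha^4\rangle=e^{4i\delta}+O(\omega^2)$. The two middle terms thus average to $O(\omega^2F)$, and

$$\mathcal KG_s=e^{4i\delta}G_s+O(\omega^2F). \tag{C2}$$

We cancel the third term of (C1) by introducing

$$H_s=F_s+\mathrm{Re}\frac{\xi G_s}{1-e^{4i\delta}}.$$

Since $\varepsilon\le\omega^2$ and $|1-e^{4i\delta}|=2|\sin2\delta|$, we have $H_s=F_s[1+O(\eta)]>0$. Equations (C1) and (C2) give

$$\mathcal KH_s=H_s+\varepsilon\Delta F_s+O(\varepsilon\eta F_s).$$

Both $\partial_s^2F_s$ and $\partial_sG_s$ are $O(F_s)$, so $H_{s+\varepsilon}$ has the same expansion. Therefore, at every point and for every $s$,

$$e^{-C\varepsilon\eta}H_{s+\varepsilon}\le\mathcal KH_s\le e^{C\varepsilon\eta}H_{s+\varepsilon}. \tag{C3}$$

The operator $\mathcal K$ preserves inequalities. Iterating (C3) $n$ times and evaluating at $o$ proves (4.2) for $f(\tilde A)$. Finally, (A7) and (2.7) give $f(A)=f(\tilde A)[1+O(\chi)]$, and $\chi\le2\eta$. This proves Result 2.

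### 2. Inside the windows

Here $\mathcal K$ denotes the average over the original matrix $M$, and $F=F_\tau=e^{\tau\mathcal L}f$. With $\theta=q-\delta_j=O(\sigma)$, Eq. (A1) gives

$$\langle\theta\rangle=a\sigma^2+O(\sigma^3),\qquad\langle\theta^2\rangle=\sigma^2+O(\sigma^3),\qquad u=\kappa\theta+O(\sigma^2).$$

For even $j$, Eq. (2.3) reads

$$\pm M=\exp\big[2\theta(\cosh u\,\hat J+\sinh u\,\hat X)\big]=\exp\big[2\theta\hat J+2\kappa\theta^2\hat X+O(\sigma^3)\big]. \tag{C4}$$

Taylor's formula and (B1) give

$$\mathcal KF_\tau=F_\tau+2\sigma^2\mathcal LF_\tau+O(\sigma^3F_\tau)=[1+O(\sigma^3)]\,F_{\tau+2\sigma^2}.$$

Iteration proves (4.7).

For odd $j$, Eq. (2.3) reads

$$\begin{aligned}\pm M&=[i,0]\,[\cosh u\cos\theta+i\sin\theta,\,-i\sinh u\cos\theta]\\&=[i,0]\exp\big[2\theta\hat J-2u\hat Y+O(\sigma^3)\big].\end{aligned}$$

The matrix $[i,0]$ has square $-1$, commutes with $\hat J$ and anticommutes with $\hat Y$. Up to a sign, two consecutive steps are therefore a product of two independent exponentials, with opposite signs of $u$. Their averages act on $F$ as

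$$1+2a\sigma^2J\pm2\langle u\rangle Y+2\sigma^2(J\pm\kappa Y)^2,$$

with errors $O(\sigma^3F)$. The terms that are odd in the sign cancel, and we find

$$\mathcal K^2F=F+4\sigma^2(J^2+aJ+\kappa^2Y^2)F+O(\sigma^3F).$$

A fixed quarter turn of the coordinate $B$ replaces $Y^2$ by $X^2$ and leaves $A$ unchanged. We now iterate as before. If $n$ is odd, the last step changes $A$ only by a factor $1+O(\sigma)$. This proves Result 4.

## Appendix D: The average transmission coefficient

Since $\Delta T=-T^2$, we have $|(\ln\mathcal T)'|\le1$ and $\ln\mathcal T(s)=-s+O(s^2)$. Equation (4.4) gives $\ln\mathcal T(s)\le-s/4$. By (A4) and (A7), $\frac12\ln A(n)=s+O(\eta)$. For $s\ge\eta^{2/3}$, Result 3 therefore follows from (4.2).

Now let $s\le\eta^{2/3}$, so that $\langle\lambda\rangle=O(\eta^{2/3})$. Because $1-\lambda\le T\le1-\lambda+\lambda^2$, it suffices to prove

$$\langle\lambda^2\rangle\le C\eta^{1/3}\langle\lambda\rangle. \tag{D1}$$

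We do so in three steps.

i) *A lower bound on the resistance.* We have

$$e^{2s}Q=\langle M^{(n)\dagger}QM^{(n)}\rangle\le\|Q\|\,\langle M^{(n)\dagger}M^{(n)}\rangle.$$

Taking norms gives $e^{2s}\le\langle A+\sqrt{A^2-1}\rangle$. By concavity, $A(n)\ge\cosh2s$, and hence $\langle\lambda\rangle\ge s^2$.

ii) *A third-moment bound.* Follow the quantity $V=s+\tilde\lambda$ along the chain, with $s=n\varepsilon$ held fixed. We have $\tilde A\le2V/s$ and $|\tilde B|^2\le4V^2/s$. By (2.4), (A4) and (A9), the increment of $V$ in one step has conditional mean at most $CV/n$ and modulus at most $CV/\sqrt n$. Each step thus multiplies $\langle V^3\rangle$ by at most $1+C/n$. Hence $\langle\tilde\lambda^3\rangle\le Cs^3$.

iii) *Splitting the average.* Where $\tilde\lambda\le\eta^{1/3}$, Eq. (A7) gives $\lambda^2\le C\eta^{1/3}\lambda$. Elsewhere it gives $\lambda^2\le C\eta^{-1/3}\tilde\lambda^3$. Thus

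$$\langle\lambda^2\rangle\le C\eta^{1/3}\langle\lambda\rangle+C\eta^{-1/3}s^3.$$

Since $s^3\le\eta^{2/3}\langle\lambda\rangle$ by i), Eq. (D1) follows.

## Appendix E: Solution of the limiting evolution

The linear action (2.4) also preserves the cone $B=Ae^{i\phi}$. With $z_\phi=(1,e^{i\phi})$, Laplace's integral for the Legendre function gives

$$P_\nu\big(A(go)\big)=\frac1{2\pi}\int_0^{2\pi}A(gz_\phi)^\nu\,d\phi.$$

On functions $A^\nu\psi(\phi)$ on the cone, the fields (2.5) act as in (4.11). Averaging over $g=W_\tau$, we obtain

$$\Phi_\nu(\tau)=\frac1{2\pi}\int_0^{2\pi}\big(e^{\tau\mathcal L_\nu}1\big)(\phi)\,d\phi. \tag{E1}$$

On the Fourier modes $e_m=e^{im\phi}$,

$$Je_m=ime_m,\qquad Xe_m=\frac{\nu-m}2e_{m+1}+\frac{\nu+m}2e_{m-1}.$$

The two matrix elements of $\kappa X$ between $e_{m-1}$ and $e_m$ have product $c_m$. Hence $\mathcal L_\nu$ is tridiagonal, on all modes for even $j$ and on the even modes for odd $j$. Its diagonal elements are the $d_m$ of (4.10), and the products of its off-diagonal elements are the $b_m$. The reflection $m\to-m$ only reverses the sign of $a$.

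The Laplace transform of (E1) is the $00$ element of $(p-\mathcal L_\nu)^{-1}$. Eliminating the positive and the negative modes gives (4.9). For large $\mathrm{Re}\,p$, the form of $p-\mathcal L_\nu$ is coercive on $H^1$. The Fourier truncations of the resolvent therefore converge, and these are the truncations of (4.9).

We turn to the growth rates. For real $\nu$, $\mathcal L_\nu$ is elliptic on the circle. Its principal eigenvalue is simple and analytic in $\nu$, and has a positive eigenfunction. By (E1), $\tau^{-1}\ln\Phi_\nu\to\Lambda(\nu)$. The identity $P_\nu=P_{-1-\nu}$ then gives $\Lambda'(-\frac12)=0$. In Melnikov's case the same facts hold with $\Lambda(\nu)=\nu(\nu+1)$.

The function $\Psi_\tau(\nu)=\tau^{-1}\ln(e^{\tau\mathcal L}A^\nu)(o)$ is increasing and convex in $\nu$. For $\nu>-\frac12$, the ratio $P_\nu(A)/A^\nu$ is bounded above and below by positive constants, so $\Psi_\tau(\nu)\to\Lambda(\nu)$. For $\nu\le-\frac12<\nu_1<\nu_2$, we have

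$$0\le\Psi_\tau(\nu_1)-\Psi_\tau(\nu)\le(\nu_1-\nu)\,\frac{\Psi_\tau(\nu_2)-\Psi_\tau(\nu_1)}{\nu_2-\nu_1}.$$

Letting $\tau\to\infty$ and then $\nu_1,\nu_2\downarrow-\frac12$ gives $\Psi_\tau(\nu)\to\Lambda(-\frac12)$.

Dividing (4.2) and (4.7) by $n$ now yields the formulas for $\Gamma$ in (4.12) and (4.13), uniformly for bounded $\nu$. For $\nu>0$, Jensen's inequality gives

$$-\Gamma(-\nu)/\nu\le\gamma\le\Gamma(\nu)/\nu.$$

The choices $\nu=\eta^{1/2}$ and $\nu=\sigma^{1/2}$ give the two formulas for $\gamma$.

## Appendix F: The poles of the $S$ matrix

Let $j$ be even. Fix the potential by $y_r=2\delta_j\sigma x_r$, and let $\delta=\delta_j+\sigma^2(a+\kappa/2)$, with $a$ in a compact subset of the complex plane. The expansion (C4) remains valid. With $\Theta_r=2(\theta_1+\dots+\theta_r)$, it gives

$$\pm e^{-\Theta_n\hat J}M^{(n)}=\prod_{r=n}^{1}\Big[1+2\kappa\sigma^2x_r^2\,e^{-\Theta_{r-1}\hat J}\hat Xe^{\Theta_{r-1}\hat J}+O(\sigma^3)\Big].$$

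Regard $\Theta_r$ and $2\sigma^2(x_1^2+\dots+x_r^2)$ as functions of $\tau'=2r\sigma^2\le\tau$. By Donsker's theorem and the law of large numbers, they converge to $a\tau'+\sqrt2\,w(\tau')$ and to $\tau'$. In a Skorokhod representation, the convergence is almost sure and uniform in $\tau'$ and $a$.

Expand the product. The term of order $m$ is bounded by $C^m/m!$, and it converges to the corresponding term of the Dyson series of (5.1). Thus $\pm M^{(n)}\to W_\tau$ locally uniformly in $a$.

The poles of the transmission amplitude are the zeros of $M^{(n)}_{22}$. The limit $(W_\tau)_{22}$ does not vanish identically, because its modulus is at least one for real $a$. Hurwitz's theorem then gives the convergence of the zeros.
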